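\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\geo}{\mathrm{h}}
\def\Proof{\par\noindent{\bf Proof:~}}
\def\QED{\quad\rule{4pt}{8pt}\par\medskip}

\begin{document}

\title{A Short Proof of the Hyperbolic Convexity\\ of SINR Reception Zones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the reception zones of a wireless network in the SINR
model, where the stations transmit with arbitrary powers. If the stations lie
in $\R^d$, then a zone in $\R^d$ may have many components. Kantor, Lotker,
Parter and Peleg proved that the corresponding zone in $\R^{d+1}$ is always
hyperbolically convex, and therefore connected. We give a short elementary
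proof of this theorem. Describe a point by the vector of its squared distances
to the stations. In these coordinates the reception rule defines a convex set,
and hyperbolic geodesics are straight segments. Each of the two facts takes a
few lines, and the proof covers every dimension, noise level, threshold and
positive path-loss parameter. The first fact also yields the no-free-hole
property of networks on a line, and with it the bound of $2n-1$ on the number
of their reception cells.
\end{abstract}

\section{Introduction}

\paragraph{Background and motivation:}
In the \emph{signal to interference-plus-noise ratio} (SINR) model, a receiver
decodes a station if the signal arriving from that station is at least $\beta$
times the sum of the noise and all other signals. The points where this
happens form the \emph{reception zone} of the station. The shape of the zones
matters for algorithmic tasks such as point location. With equal powers and
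$\beta\ge1$ the zones are convex \cite{AEKLPR}, but with unequal powers they
need not even be connected.

For example, place a station of power $4$ at the point $0$ of the real line and
a station of power $1$ at the point $1$. Let signals decay with the square of
the distance, let $\beta=1$, and assume there is no noise. The first station
is heard on the two rays $x\le 2/3$ and $x\ge2$. If receivers may move in the
plane, however, then it is heard everywhere outside the open disk with
diameter $[2/3,2]$, and this set is connected.

The main theorem of Kantor, Lotker, Parter and Peleg \cite{KLPP11,KLPP15} says
that one extra dimension always has this effect. If the stations lie in a
hyperplane of $\R^{d+1}$, then every zone contains the hyperbolic geodesic
between any two of its points on the same side of that hyperplane.

\paragraph{Contributions:}
We prove this theorem (Theorem~\ref{thm:main}) by a change of coordinates.
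Map each point to the vector of its squared distances from the $n$ stations.
A zone is then the preimage of a subset of $\R^n$ that depends on the powers
but not on the positions of the stations. This subset is convex, because its
defining inequality becomes a convex one when multiplied by the coordinate of
the transmitting station (Lemma~\ref{lem:convex}). The map sends each geodesic
into a straight segment (Lemma~\ref{lem:straight}), and the theorem follows.

The only inequality used is the convexity of $z\mapsto z^{1+a}$ for $a>0$.
The proof has no derivatives, induction or limiting argument. It needs no
separate step for the noise, or for geodesics that end at the transmitting
station.

With distances in place of squared distances, Lemma~\ref{lem:convex} also
gives the no-free-hole property on the line, which is the other structural
result of \cite{KLPP11} with a long proof. We derive it, together with the
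resulting bound on the number of cells, in Section~\ref{sec:line}.

\paragraph{Related work:}
The geometric study of SINR diagrams began with Avin et al.\ \cite{AEKLPR},
who treated uniform powers. The work closest to ours is \cite{KLPP11}, whose
proof of hyperbolic convexity assumes a path-loss parameter of at least $2$.
It differentiates the reciprocal of the SINR function twice along a geodesic,
and bounds the second derivative at a critical point by splitting the
interfering stations into two classes. This is done once for vertical segments
and once for circular arcs. The formulas for squared distances underlying our
Lemma~\ref{lem:straight} already occur inside those two computations.

Kantor et al.\ later proved that a non-uniform zone is convex within the
Voronoi cell of its station \cite{KLPPvor}. They also established a minimum
principle for the SINR function with free-space path loss \cite{KLPPmin}, and
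used it to count cells on a line \cite{KLPPline}. As we recall them,
\cite{KLPPvor} and the journal version \cite{KLPP15} rely on a midpoint
inequality for noise-free networks, valid for all positive path-loss
parameters, and handle noise in a further step. We could not recheck those two
texts in full. Lemma~\ref{lem:convex} should be regarded as a relative of that
inequality, and we claim no priority for path-loss parameters below $2$.

Our tools are classical. Making squared distances affine is the idea of the
paraboloid lifting in computational geometry \cite{ES86}; see \cite{NN09} for
its use with hyperbolic Voronoi diagrams. The function $g$ in
Lemma~\ref{lem:convex} is the \emph{perspective} of a power function
\cite[Section~3.2.6]{BV04}. The counting in Section~\ref{sec:line} uses the
simplest nontrivial bound on Davenport--Schinzel sequences \cite{DS65}. We
prove everything that we use.

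\section{Preliminaries}

\subsection{Geometric notions}

Identify $\R^d$ with the hyperplane $\Pi=\R^d\times\{0\}$ of $\R^{d+1}$, and
write $\bar p$ for the orthogonal projection of $p\in\R^{d+1}$ onto $\Pi$.
Let $U$ be either of the two closed half-spaces bounded by $\Pi$. For
$p,q\in U$, the \emph{hyperbolic geodesic} $\geo(p,q)\subseteq U$ is a curve
of one of two types.
\begin{description}
\item[(G1)] If $\bar p=\bar q$, it is the vertical segment from $p$ to $q$.
\item[(G2)] Otherwise, let $c$ be the point of the line through $\bar p$ and
$\bar q$ that is equidistant from $p$ and $q$. Then $p$ and $q$ lie on a
semicircle in $U$ with center $c$, in a plane perpendicular to $\Pi$, and
$\geo(p,q)$ is the arc of this semicircle between them. A semicircle is a
graph over its diameter, so the arc projects onto the segment
$[\bar p,\bar q]$.
\end{description}
The endpoints are allowed to lie in $\Pi$. A set $Z\subseteq\R^{d+1}$ is
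\emph{hyperbolically convex} if, for both choices of $U$, we have
$\geo(p,q)\subseteq Z$ for all $p,q\in Z\cap U$.

\subsection{Wireless networks}

We follow the notation of \cite{KLPP11}. A network
$\cA=\langle d,S,\psi,N,\beta,\alpha\rangle$ consists of a set
$S=\{s_1,\dots,s_n\}\subset\R^d$ of $n\ge2$ stations, their powers $\psi_j>0$,
the noise $N\ge0$, the threshold $\beta>0$ and the path-loss parameter
$\alpha>0$. For a point $p\in\R^{d+1}\setminus S$, put
\[
\SINR(s_i,p)~=~\frac{\psi_i\,\|p-s_i\|^{-\alpha}}
{\sum_{j\ne i}\psi_j\,\|p-s_j\|^{-\alpha}+N}~.
\]
The reception zone of $s_i$ in $\R^{d+1}$ is
\[
\cH_i(\cA_{d+1})~=~\{p\in\R^{d+1}\setminus S \mid \SINR(s_i,p)\ge\beta\}
\cup\{s_i\}~,
\]
and its zone in $\R^d$ is $\cH_i(\cA)=\cH_i(\cA_{d+1})\cap\Pi$. The connected
components of a zone are its \emph{cells}.

\section{Connectivity of reception zones in $\R^{d+1}$}

\begin{theorem}
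\label{thm:main}
For every network $\cA=\langle d,S,\psi,N,\beta,\alpha\rangle$ and every $i$,
the zone $\cH_i(\cA_{d+1})$ is hyperbolically convex and path-connected.
\end{theorem}

We may take $i=1$. Define $D:\R^{d+1}\to\R^n$ by
\[
D(p)~=~\bigl(\|p-s_1\|^2,\dots,\|p-s_n\|^2\bigr)~,
\]
and for $a>0$ let
\[
K_a~=~\Bigl\{v\in[0,\infty)\times(0,\infty)^{n-1} ~\Bigm|~
\sum_{j=2}^n\psi_j\Bigl(\frac{v_1}{v_j}\Bigr)^{a}+Nv_1^{a}
\le\frac{\psi_1}{\beta}\Bigr\}~.
\]
Then
\begin{equation}
\label{eq:zone}
p\in\cH_1(\cA_{d+1})\quad\Longleftrightarrow\quad D(p)\in K_{\alpha/2}~.
\end{equation}
Indeed, for $p\notin S$ the right side is a rearrangement of
$\SINR(s_1,p)\ge\beta$. At $s_1$ both sides hold, and at any other station
both fail.

\subsection{The reception rule is convex}

\begin{lemma}
\label{lem:convex}
The set $K_a$ is convex for every $a>0$.
\end{lemma}
\Proof
Multiply the inequality defining $K_a$ by $v_1$. This does not change the set,
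since for $v_1=0$ the inequality holds both before and after. We obtain
\[
\sum_{j=2}^n\psi_j\,g(v_1,v_j)+N\,g(v_1,1)-\frac{\psi_1}{\beta}\,v_1~\le~0~,
\qquad\mbox{where}\quad g(x,y)=y\Bigl(\frac xy\Bigr)^{1+a}.
\]
So it suffices to show that $g$ is convex on $[0,\infty)\times(0,\infty)$.
If $(x,y)=(1-t)(x',y')+t(x'',y'')$ with $t\in[0,1]$, then
\[
\frac xy~=~\frac{(1-t)y'}{y}\cdot\frac{x'}{y'}~+~\frac{t\,y''}{y}\cdot\frac{x''}{y''}
\]
is a convex combination of $x'/y'$ and $x''/y''$. Applying the convex function
$z\mapsto z^{1+a}$ and multiplying by $y$ gives
$g(x,y)\le(1-t)\,g(x',y')+t\,g(x'',y'')$.
\QED

\subsection{Geodesics are straight}

\begin{lemma}
\label{lem:straight}
For every $r\in\geo(p,q)$ there is a $t\in[0,1]$ such that
$D(r)=(1-t)D(p)+tD(q)$.
\end{lemma}
\Proof
Place the origin in $\Pi$, and at the center $c$ in case (G2). Since
$s_j\in\Pi$, every $x\in\R^{d+1}$ satisfies
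$\|x-s_j\|^2=\|x\|^2-2\langle\bar x,s_j\rangle+\|s_j\|^2$. It is therefore
enough to find a $t\in[0,1]$ with
\[
\bar r=(1-t)\,\bar p+t\,\bar q
\qquad\mbox{and}\qquad
\|r\|^2=(1-t)\|p\|^2+t\|q\|^2~.
\]
In case (G1) the first equation holds for every $t$. The second holds for some
$t\in[0,1]$, because the distance of $r$ from $\Pi$ lies between those of $p$
and $q$. In case (G2) the second equation holds for every $t$. The first holds
for some $t\in[0,1]$, because $\bar r\in[\bar p,\bar q]$.
\QED

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Let $p,q\in\cH_1(\cA_{d+1})\cap U$ and $r\in\geo(p,q)$. By (\ref{eq:zone}),
$D(p)$ and $D(q)$ lie in $K_{\alpha/2}$. By Lemmas~\ref{lem:convex}
and~\ref{lem:straight}, so does $D(r)$, and hence $r\in\cH_1(\cA_{d+1})$.
This proves hyperbolic convexity. The station $s_1$ belongs to the zone and to
both closed half-spaces, so every point of the zone is joined to $s_1$ by a
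geodesic inside the zone.
\QED

\section{The one-dimensional case}
\label{sec:line}

Now let $d=1$, and consider the zones $\cH_i(\cA)$ on the line itself. The two
statements below are due to Kantor et al.\ \cite{KLPP11}, who treat
$\alpha=2$. Here $\alpha>0$ is arbitrary. The first is the no-free-hole
property.

\begin{lemma}
\label{lem:nfh}
If $p<q$ belong to $\cH_i(\cA)$ and $[p,q]$ contains no station other than
possibly $s_i$, then $[p,q]\subseteq\cH_i(\cA)$.
\end{lemma}
\Proof
Take $i=1$. Splitting the segment at $s_1$ if necessary, we may assume that
$(p,q)$ contains no station. Then $E(x)=(|x-s_1|,\dots,|x-s_n|)$ is affine on
$[p,q]$. As in (\ref{eq:zone}), $x\in\cH_1(\cA)$ if and only if
$E(x)\in K_\alpha$, and $K_\alpha$ is convex by Lemma~\ref{lem:convex}.
\QED

\begin{theorem}
If $d=1$ and $\beta\ge1$, then the zones $\cH_1(\cA),\dots,\cH_n(\cA)$ have at
most $2n-1$ cells in total.
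\end{theorem}
\Proof
For $i\ne j$ let
$Q_{ij}(x)=\psi_j^{2/\alpha}(x-s_i)^2-\psi_i^{2/\alpha}(x-s_j)^2$.
If $(n,\beta,N)=(2,1,0)$, then the zones are $\{Q_{12}\le0\}$ and
$\{Q_{12}\ge0\}$. As $Q_{12}$ has degree at most $2$ and takes both signs,
they have at most three cells.

In all other cases, a station that is heard at a point is strictly stronger
there than any other station. Thus $Q_{ij}<0$ on $\cH_i(\cA)$ and $Q_{ij}>0$ on
$\cH_j(\cA)$. The cells are therefore disjoint intervals, and by
Lemma~\ref{lem:nfh} each zone has at most $n$ of them. List the indices of
their stations from left to right. Adjacent entries differ: by
Lemma~\ref{lem:nfh}, between two cells of $s_i$ there is another station, and
with it a cell of that station. Moreover, there is no subsequence $i,j,i,j$
with $i\ne j$, since $Q_{ij}$ cannot change sign three times.

A sequence on $n$ symbols with these two properties has length at most $2n-1$
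\cite{DS65}. This is clear for $n=1$. For $n\ge2$, let $j$ be the symbol whose
first occurrence comes last. If $j$ occurred again, then the symbol $i$
directly after the first $j$ would produce a subsequence $i,j,i,j$. So $j$
occurs once. Delete it, and if two equal entries become adjacent, delete one
of them as well. The result has both properties and $n-1$ symbols, and the
bound follows by induction.
\QED

\end{document}
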